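# Uniqueness, non-uniqueness and the full hydrodynamic limit for asymmetric long-range exclusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** For asymmetric exclusion processes with jumps of infinite mean, Sethuraman–Shahar and Gonçalves–Kern–Xu showed that subsequential limits of the density solve a nonlocal Burgers equation. Uniqueness, and hence convergence, was left open. We prove uniqueness in dimension one under a one-sided gradient condition on the kernel, and show that the exponent in this condition is sharp. By a second method we prove convergence, local equilibrium and an energy estimate in every dimension. This method also applies to kernels for which uniqueness fails.

## 1. Setting and known results

Fix $\kappa\in\mathbb N$ and $\gamma\in(0,1)$. We treat two geometries:

- the whole space, with $I=\mathbb R^d$ and $U=\mathbb R^d\setminus\{0\}$;
- the interval, with $d=1$ and $I=U=(0,1)$.

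The kernel $p\ge0$ on $I^2$ is Borel, continuous almost everywhere, and zero on the diagonal. We always assume
$$p(u,v)\le C_0J(u,v),\qquad J(u,v):=|u-v|^{-d-\gamma}\mathbf 1_{u\ne v}.\tag{K}$$

Each site $x\in I\cap N^{-1}\mathbb Z^d$ holds $\eta(x)\in\{0,\dots,\kappa\}$ particles. A particle jumps from $x$ to $y$ at rate $N^{-d}p(x,y)\eta(x)(\kappa-\eta(y))$. On the interval, particles are also created at rate $\alpha_N(x)(\kappa-\eta(x))$ and removed at rate $\beta_N(x)\eta(x)$. We identify lattice functions with step functions on the cells $x+[0,1/N)^d$, and assume $\alpha_N\to\alpha$ and $\beta_N\to\beta$ in $L^1(0,1)$. In the whole space these rates are zero.

The hydrodynamic equation is
$$\partial_t\rho=\mathbb L\rho+\alpha(\kappa-\rho)-\beta\rho,\qquad \langle\mathbb L\rho,g\rangle=\iint p(u,v)\,(g(v)-g(u))\,\rho(u)(\kappa-\rho(v))\,du\,dv.$$
A *weak solution* with datum $\rho_\circ$ is a measurable $[0,\kappa]$-valued function $\rho$ such that, for all $G\in C_c^\infty([0,\infty)\times\bar I)$,
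$$\langle\rho_\circ,G_0\rangle+\int_0^\infty\Big(\langle\rho_t,\partial_tG_t\rangle+\langle\mathbb L\rho_t+\alpha(\kappa-\rho_t)-\beta\rho_t,\,G_t\rangle\Big)dt=0.$$
We always take the version that is weak-* continuous in time. By mollification and (K), the corresponding identity between any two times holds for compactly supported Lipschitz $G$.

Let $\pi_t^N=N^{-d}\sum_x\eta_t(x)\delta_x$, and let $\mu_t^N$ be the law of $\eta_t$. The initial laws are *associated* with $\rho_\circ$ if $\langle\pi_0^N,g\rangle\to\langle\rho_\circ,g\rangle$ in probability for all $g\in C_c(\bar I)$. The *full hydrodynamic limit* is the statement
$$\sup_{t\le T}|\langle\pi^N_t,g\rangle-\langle\rho_t,g\rangle|\to0\ \text{ in probability, for all }T>0,\ g\in C_c(\bar I).\tag{HL}$$

**The best previous result.** Call $p$ a *GKX kernel* if $d=1$ and $p$ is locally Lipschitz off the diagonal of $\mathbb R^2$, homogeneous of degree $-1-\gamma$, and satisfies (K). Such kernels satisfy all the hypotheses of Gonçalves, Kern and Xu on the line [1, §3.1]. On the interval, those authors also assume $|p(u,v)-p(v,u)|\ge cJ(u,v)$, and they take particular reservoir rates that converge in $L^1$. They prove the following.

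> **Theorem** [1, §§3.2, 4.2]. For associated initial laws, the laws of $\pi^N$ are tight in the Skorokhod space. Every limit point is concentrated on continuous paths whose densities are weak solutions.

Sethuraman and Shahar [2] had proved the same subsequential statement in $\mathbb R^d$ for $p=J\mathbf 1_{v-u\in[0,\infty)^d}$, for a class of systems that includes exclusion. Both papers pose uniqueness as an open problem. It was open even for $p=J\mathbf 1_{u<v}$ on the line, so neither paper obtains (HL). An energy estimate is also posed as an open problem in [1, §1.4].

For the symmetric kernel $J$ the equation is linear, and (HL) is due to Jara [3]. For translation-invariant kernels of bounded range on the line, Du, Huang and LeFloch [4] treat uniqueness of *entropy* solutions. In that setting, Fjordholm and Ruf [5] prove uniqueness of weak solutions when the total jump rate is finite. Neither result identifies the limit points above.

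## 2. New results

Each of the following conditions is required for every compact $K\subset U$, with constants depending on $K$.

**(M)** $d=1$, the kernel is locally Lipschitz off the diagonal, and both $k(u,v)=p(u,v)$ and $k(u,v)=p(v,u)$ satisfy
$$\operatorname{sgn}(v-u)\,\partial_uk(u,v)\ge-C|u-v|^{-2}\quad\text{a.e. on }K^2.$$

**(R)** For some $\gamma'\in[\gamma,1)$ and all $u,v,u+h,v+h\in K$,
$$|p(u+h,v+h)-p(u,v)|\le C|h|\,|u-v|^{-d-\gamma'}.$$

**(E)** For some $c>0$, we have $p(u,v)+p(v,u)\ge cJ(u,v)$ whenever $u,v\in K$ and $|u-v|\le c$.

Put $\psi(u)=(1+|u|)^{-d-\gamma}$ and $\|f\|_\psi=\int_I|f|\psi$.

**Theorem 1 (uniqueness).** Under (M), any two weak solutions satisfy
$$\|\rho_t-\tilde\rho_t\|_\psi\le e^{Ct}\|\rho_\circ-\tilde\rho_\circ\|_\psi,\qquad \|\rho_t-\tilde\rho_t\|_{L^1}\le\|\rho_\circ-\tilde\rho_\circ\|_{L^1}.$$
Consequently, for GKX kernels satisfying (M), (HL) holds in both settings of [1], for all associated initial laws. The extra boundary conditions in [1] are not needed for uniqueness.

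Let $\rho^N(x)$ be the average of $\rho$ over the cell of $x$. Let $\nu_\rho^N$ be the product of the laws $\mathrm{Binomial}(\kappa,\rho^N(x)/\kappa)$. Define, with the infimum over couplings,
$$\mathcal W(\mu,\mu')=\inf\ \mathbb E\Big[N^{-d}\sum_x\psi(x)|\eta(x)-\eta'(x)|\Big].$$

**Theorem 2 (convergence in every dimension).** Assume (R). For every measurable $\rho_\circ:I\to[0,\kappa]$ there is a weak solution $\rho\in C([0,\infty);L^1(\psi))$ with the following two properties. First,
$$\int_0^T\!\!\int_K\int_Ip(u,v)(\rho_t(v)-\rho_t(u))^2\,dv\,du\,dt<\infty\quad\text{for all $T$ and compact }K\subset U.\tag{1}$$
Second, (HL) holds, and $\mathcal W(\mu^N_t,\nu^N_{\rho_t})\to0$ for every $t>0$, in each of these cases:

- (a) $\mathcal W(\mu_0^N,\nu^N_{\rho_\circ})\to0$;
- (b) (E) holds and the initial laws are associated with $\rho_\circ$.

**Theorem 3 (sharpness).** For every $\gamma\in(0,1)$ there is a GKX kernel on the line such that:

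- $|\nabla p|\le C_{K,\varepsilon}|u-v|^{-2-\varepsilon}$ a.e. on $K^2$, for every $\varepsilon>0$ and compact $K\subset U$;
- some initial datum has two different weak solutions.

Thus the exponent $2$ in (M) is optimal, and uniqueness is false under the hypotheses of [1] alone.

**Scope.**

1. Both (M) and (R) hold if $p=a(u,v)|u-v|^{-1-s}$, where $0\le s\le\gamma$ and $a\ge0$ is Lipschitz on each side of the diagonal in every $K^2$. This covers the following examples of [1], for all $\gamma<1$:
   - $(c_+\mathbf 1_{u<v}+c_-\mathbf 1_{u>v})J$;
   - $g(\text{polar angle})J$, with $g$ Lipschitz on each side of the diagonal;
   - $\mathbf 1_{u<v}(|u|+|v|)^{-\gamma/2}|u-v|^{-1-\gamma/2}$.

2. Every translation-invariant kernel satisfies (R). So Theorem 2(a) gives (HL) for the exclusion process of [2], with the initial laws used there, in every dimension.

3. A GKX kernel satisfies (R) if $|\nabla p|\le C_K|u-v|^{-2-\gamma'}$ with $\gamma'<1$. This follows from Euler's identity
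$$u(\partial_u+\partial_v)p=-(1+\gamma)p-(v-u)\partial_vp.$$
In particular, Theorem 2 applies to the kernel of Theorem 3. Condition (E) is automatic in the boundary-driven setting of [1].

We do not treat the kernels allowed in [1] that have $\gamma\ge1$ or violate (K). We do not claim uniqueness of weak solutions for $d\ge2$.

**Credit for methods.** Theorem 1 uses Holmgren's duality method, together with the link between monotone jump kernels and well-posedness (compare [6]). Theorem 2 follows the consistency–stability strategy of [7], and its part (b) is in the spirit of Rezakhanlou's ordering lemma [8]. Theorem 3 is a convex integration in the spirit of [9].

## 3. Preliminaries

**Linearization.** If $w=\rho-\tilde\rho$, then
$$\rho(u)(\kappa-\rho(v))-\tilde\rho(u)(\kappa-\tilde\rho(v))=w(u)(\kappa-\rho(v))-\tilde\rho(u)w(v).$$
Exchanging $u$ and $v$ in the integral of the last term gives $\langle\mathbb L\rho-\mathbb L\tilde\rho,g\rangle=\langle w,Lg\rangle$, where
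$$Lg(u)=\int q(u,v)(g(v)-g(u))\,dv,\qquad q(u,v)=p(u,v)(\kappa-\rho(v))+p(v,u)\tilde\rho(v).\tag{2}$$
Here $0\le q\le2\kappa C_0J$. The key point is that the rough functions $\rho,\tilde\rho$ enter $q$ only through the destination $v$.

**The weight.** We have
$$\int J(u,v)|\psi(u)-\psi(v)|\,dv\le C\psi(u).\tag{3}$$
To see this, put $R=1+|u|$. For $|v-u|\le R/2$, use $|\psi(u)-\psi(v)|\le C\psi(u)|u-v|/R$. The remaining $v$ contribute at most $C\psi(u)R^{-\gamma}+CR^{-d-\gamma}\|\psi\|_1$. The same proof works for lattice sums, uniformly in $N$.

**Cutoffs.** Let $\theta\in C_c^\infty(\mathbb R^d;[0,1])$ equal $1$ near $0$. In the whole space, put $\theta_j(u)=\theta(u/j)(1-\theta(ju))$. On the interval, put $\theta_j(u)=(1-\theta(ju))(1-\theta(j(1-u)))$. Then $\theta_j\in C_c^\infty(U)$, and $\theta_j=1$ on any given compact subset of $U$ for large $j$. By scaling,
$$e_j:=\iint\psi(u)J(u,v)|\theta_j(u)-\theta_j(v)|\,du\,dv\le C(j^{-\gamma}+j^{\gamma-d})\to0.\tag{4}$$

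## 4. Proof of Theorem 1

Let $w=\rho-\tilde\rho$ and $c=\alpha+\beta$, and define $q_t,L_t$ by (2). Fix $\zeta,\chi\in C_c^\infty(U;[0,1])$ with $\chi=1$ on $\operatorname{supp}\zeta$. Put $K=\operatorname{supp}\chi$.

**Step 1: a regularized dual equation.** Let $\varepsilon>0$ be small. Put $u_\varepsilon=u$ if $|u-v|\ge\varepsilon$, and $u_\varepsilon=v+\varepsilon\operatorname{sgn}(u-v)$ otherwise. Set
$$\hat q_t(u,v)=\chi(u)\chi(v)\,q_t(u_\varepsilon,v),\qquad Q_t(u)=\int\hat q_t(u,v)\,dv,$$
and let $\hat L_t$ be the jump operator with kernel $\hat q_t$. This kernel is bounded, is at most $CJ$, and is uniformly Lipschitz in $u$ on each side of $v$. By (M) and (2),
$$[\operatorname{sgn}(v-u)\,\partial_u\hat q_t]^-\le C\big(|u-v|^{-2}\mathbf 1_{|u-v|\ge\varepsilon}+|u-v|^{-1-\gamma}\big)\mathbf 1_{K^2}.\tag{5}$$

Take $g^\circ,\hat c\in C_c^\infty(U)$ with $|g^\circ|\le1$ and $\hat c\ge0$. On $[t_1,t_2]$, solve
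$$-\partial_tg=\hat L_tg-\hat cg,\qquad g_{t_2}=g^\circ.$$
The operators $\hat L_t$ are uniformly bounded on $W^{1,\infty}$, because $g(v)-g(u)$ vanishes at the only discontinuity of $\hat q_t(\cdot,v)$. Picard iteration therefore gives a solution that is Lipschitz in $(t,u)$. The maximum principle gives $|g|\le1$.

**Step 2: total variation.** Differentiating the integral equation in $u$ gives, almost everywhere,
$$-\partial_tg'(u)=\int\partial_u\hat q_t(u,v)(g(v)-g(u))\,dv-(Q_t+\hat c)(u)\,g'(u)-\hat c'(u)g(u).$$
Let $\Gamma_x$ be the set of pairs $(u,v)$ such that $x$ lies strictly between $u$ and $v$. Multiply by $\operatorname{sgn}g'(u)$ and integrate. Bounding $|g(v)-g(u)|$ by the integral of $|g'|$ between $u$ and $v$, we get
$$-\frac d{dt}\|g_t'\|_1\le\int|g_t'(x)|\Big(\iint_{\Gamma_x}|\partial_u\hat q_t|-Q_t(x)\Big)dx+\|\hat c'\|_1.$$

The fundamental theorem of calculus in $u$ gives
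$$Q_t(x)=\iint_{\Gamma_x}\operatorname{sgn}(v-u)\,\partial_u\hat q_t.$$
So the bracket above equals $2\iint_{\Gamma_x}[\operatorname{sgn}(v-u)\partial_u\hat q_t]^-$. By (5), it is at most
$$C\int_\varepsilon^{\operatorname{diam}K}\frac{dr}r+C\int_0^{\operatorname{diam}K}r^{-\gamma}dr\le C_1\log\frac1\varepsilon,$$
where $C_1$ does not depend on $\varepsilon$, $g^\circ$ or $\hat c$. Suppose that $t_2-t_1\le(1-\gamma)/(2C_1)$. Then Gronwall's lemma gives
$$\|g_t'\|_1\le C(g^\circ,\hat c)\,\varepsilon^{-(1-\gamma)/2}.\tag{6}$$

**Step 3: duality.** Testing the equation for $w$ with $\zeta g$ gives
$$\langle w_{t_2},\zeta g^\circ\rangle-\langle w_{t_1},\zeta g_{t_1}\rangle=\int_{t_1}^{t_2}\big\langle w_t,\ L_t(\zeta g)-\zeta\hat L_tg+(\hat c-c)\zeta g\big\rangle\,dt.$$
Since $|g|\le1$ and $\zeta(u)(1-\chi(v))\le|\zeta(u)-\zeta(v)|$, we have
$$|L_t(\zeta g)-\zeta\hat L_tg|(u)\le3\int q_t(u,v)|\zeta(u)-\zeta(v)|\,dv+C\int_{|v-u|<\varepsilon}J(u,v)|g(v)-g(u)|\,dv.$$
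The last term has $L^1$ norm at most $C\varepsilon^{1-\gamma}\|g_t'\|_1$, which tends to zero by (6).

Let $\varepsilon\to0$, then let $\hat c\to c$ in $L^1$, and finally take the supremum over $g^\circ$. This yields
$$\int\zeta|w_{t_2}|\le\int\zeta|w_{t_1}|+6\kappa C_0\int_{t_1}^{t_2}\!\!\iint J(u,v)|\zeta(u)-\zeta(v)|\,|w_t(u)|\,du\,dv\,dt.$$
This inequality adds over consecutive time intervals, so it holds for all $t_1<t_2$.

Take $\zeta=\psi\theta_j$ and let $j\to\infty$. By (3) and (4),
$$\|w_t\|_\psi\le\|w_0\|_\psi+C\int_0^t\|w_s\|_\psi\,ds,$$
which proves the first estimate. With $\psi(\cdot/R)$ in place of $\psi$, the constant becomes $CR^{-\gamma}$. Letting $R\to\infty$ proves the second estimate.

Finally, the theorem of [1] now shows that all limit points equal the point mass at one continuous path. This gives (HL). ∎

## 5. Proof of Theorem 2

Replace each site by $\kappa$ *slots*, and let $x_i$ be the site of slot $i$. Consider simple exclusion $\omega$ on the slots, with jump rates $r_{ij}=N^{-d}p(x_i,x_j)$, creation rates $\alpha_N(x_i)$ and removal rates $\beta_N(x_i)$. Its site totals form the process $\eta$.

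Define $\mathcal W$ on slot laws using the cost $N^{-d}\sum_i\psi(x_i)|\omega_i-\omega_i'|$. Passing to site totals does not increase $\mathcal W$. Conversely, a pair $(\eta,\eta')$ lifts to a pair at the same distance: fill the slots of each site in a common, uniformly random order. This lifts $\nu_\rho^N$ to a product Bernoulli law, which we denote by the same symbol.

So we may work with slots throughout. Coupling slot by slot shows that
$$\mathcal W(\nu_\rho^N,\nu_{\rho'}^N)\to\|\rho-\rho'\|_\psi.\tag{7}$$

### 5.1 Stability

Take two systems with data $(p,\alpha_N,\beta_N)$ and $(p',\alpha_N',\beta_N')$, both satisfying (K). Use the basic coupling, in which each Poisson clock is shared at the smaller of its two rates [10]. Put $\Delta_i=\omega_i-\omega_i'$ and
$$D(t)=N^{-d}\sum_i\psi(x_i)\,\mathbb E|\Delta_i(t)|.$$

**Lemma 4.**

(i) Suppose $0\le\vartheta\le1$ and $p=p'$ on $\{\vartheta>0\}^2$. Then $D(t)\le Ce^{Ct}(D(0)+\mathrm{err}_N)$, where
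$$\mathrm{err}_N=N^{-2d}\sum_{x,y}\psi(x)J(x,y)|\vartheta(x)-\vartheta(y)|+N^{-d}\sum_x\psi(x)(1-\vartheta(x))+\|\alpha_N-\alpha'_N\|_1+\|\beta_N-\beta'_N\|_1.$$

(ii) If the two systems have the same data, then $D(t)\le e^{C(t-s)}D(s)$ for $s\le t$. Moreover $\int_0^1A_N(s)\,ds\le C$, where
$$A_N(s)=N^{-d}\sum_{i,j}\psi(x_i)(r_{ij}+r_{ji})\,\mathbb E[\Delta_i^+(s)\Delta_j^-(s)].$$

*Proof.* Write $\psi_i=\psi(x_i)$, $\vartheta_i=\vartheta(x_i)$ and $\zeta_i=\psi_i\vartheta_i$. We apply Dynkin's formula to $N^{-d}\sum_i\zeta_i|\Delta_i|$.

- A shared jump clock on $(i,j)$ preserves $(|\Delta_i|,|\Delta_j|)$, interchanges its entries, or turns $(1,1)$ into $(0,0)$. Moving a discrepancy from $i$ to $j$ costs at most $|\psi_i-\psi_j|+\psi_i|\vartheta_i-\vartheta_j|$.
- An unshared jump clock has $\vartheta_i\vartheta_j=0$. It costs at most $\zeta_i+\zeta_j\le(\psi_i+\psi_j)|\vartheta_i-\vartheta_j|$.
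- A reservoir clock can create a discrepancy only if it is unshared.

By (3), the expected drift is at most $C(D+\mathrm{err}_N)$. Gronwall's lemma gives (i).

For (ii), take $\vartheta=1$. Opposite discrepancies at $i$ and $j$ annihilate at rate $r_{ij}+r_{ji}$. Keeping this term gives $D'\le CD-A_N$. Since $D\le C$, both claims follow. ∎

### 5.2 Consistency

Consider a finite slot set $V$, with rates $r_{ij}=r^L_{ij}+r^S_{ij}$, $\alpha_i$ and $\beta_i$. Let $\nu_m$ be the product Bernoulli law with means $m=(m_i)$. Put
$$F_i(m)=\sum_j\big[r^L_{ji}m_j(1-m_i)-r^L_{ij}m_i(1-m_j)\big]+\alpha_i(1-m_i)-\beta_im_i.$$

**Lemma 5.** Let $m(t)\in[\delta,1-\delta]^V$ be a $C^1$ path, and start the process from $\nu_{m(0)}$. The Kantorovich distance, for the Hamming metric, between its law at time $t$ and $\nu_{m(t)}$ is at most the integral over $[0,t]$ of
$$\sum_i|\dot m_i-F_i(m)|+\sqrt{2/\delta}\,|V|^{3/2}\max_{i,j}r^L_{ij}+\sum_i\Big|\sum_j(r^S_{ij}-r^S_{ji})\Big|+4\sum_{i,j}r^S_{ij}|m_i-m_j|.\tag{8}$$

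*Proof.* Let $\mathcal G$ be the generator, and let $f$ be $1$-Lipschitz. Put $\partial_if=f|_{\omega_i=1}-f|_{\omega_i=0}$, so that $|\partial_if|\le1$ and $|\partial_i\partial_jf|\le2$. We have $\frac d{dt}\nu_m(f)=\sum_i\dot m_i\,\nu_m(\partial_if)$.

Expanding in $\omega_i$ and $\omega_j$, the jump $i\to j$ contributes
$$r_{ij}m_i(1-m_j)\big[\nu_m(\partial_jf)-\nu_m(\partial_if)+(m_j-m_i)\nu_m(\partial_i\partial_jf)\big]$$
to $\nu_m(\mathcal Gf)$. The first-order terms from $r^L$, together with the reservoir terms, add up to $\sum_iF_i(m)\nu_m(\partial_if)$.

Bessel's inequality for the orthogonal family $(\omega_j-m_j)_j$ gives
$$\sum_jm_j(1-m_j)\,\nu_m(\partial_i\partial_jf)^2\le\nu_m((\partial_if)^2)\le1.$$
By Cauchy–Schwarz, the second-order terms from $r^L$ are therefore bounded by the second term of (8).

For $r^S$, the coefficient of $\nu_m(\partial_if)$ is
$$m_i(1-m_i)\sum_j(r^S_{ji}-r^S_{ij})+\sum_j\big(r^S_{ji}(1-m_i)+r^S_{ij}m_i\big)(m_j-m_i).$$
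So all terms from $r^S$ are bounded by the last two terms of (8).

Thus (8) bounds $|\nu_m(\mathcal Gf)-\frac d{dt}\nu_m(f)|$. By the basic coupling, $e^{t\mathcal G}$ preserves $1$-Lipschitz functions. Integrate $\frac d{ds}\nu_{m(s)}(e^{(t-s)\mathcal G}f)$ over $[0,t]$ and apply Kantorovich duality. ∎

### 5.3 Approximate profiles

Fix the following data:

- a time $T$ and a cutoff $\chi\in C_c^\infty(U;[0,1])$;
- nonnegative $\hat\alpha,\hat\beta\in C_c^\infty(U)$, equal to zero in the whole-space case;
- a Lipschitz function $\phi_0:\mathbb R^d\to(0,\kappa)$ that is constant outside a compact set.

Constants in this subsection may depend on these data.

Put $P(u,z)=\chi(u)\chi(u+z)p(u,u+z)$, extended by zero. It has compact support, and (K) and (R) give
$$|P(u+h,z)-P(u,z)|\le C|h|\,|z|^{-d-\gamma'}.\tag{9}$$
Define
$$b_\varepsilon(u)=\int_{|z|\ge\varepsilon}\big(P(u,z)-P(u-z,z)\big)\,dz.$$
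These functions are supported in $\operatorname{supp}\chi$. For $\varepsilon<\ell\le1$, (9) gives $|b_\varepsilon-b_\ell|\le C\ell^{1-\gamma'}$ and $\operatorname{Lip}(b_\ell)\le C_\ell$.

Let $\mathbb L_\varepsilon$ be the operator $\mathbb L$ with kernel $\chi(u)\chi(v)p(u,v)\mathbf 1_{|u-v|\ge\varepsilon}$. Pointwise, $\mathbb L_\varepsilon\phi=\mathbb N_\varepsilon[P]\phi-b_\varepsilon\phi(\kappa-\phi)$, where
$$\mathbb N_\varepsilon[P]\phi(u)=\int_{|z|\ge\varepsilon}\Big[P(u-z,z)(\kappa-\phi(u))(\phi(u-z)-\phi(u))+P(u,z)\phi(u)(\phi(u+z)-\phi(u))\Big]dz.$$

We replace $b_\varepsilon$ by the more regular function $b_\ell$, and solve
$$\partial_t\phi=\mathbb N_\varepsilon[P]\phi-b_\ell\phi(\kappa-\phi)+\hat\alpha(\kappa-\phi)-\hat\beta\phi\tag{10}$$
starting from $\phi_0$. Equivalently,
$$\partial_t\phi=\mathbb L_\varepsilon\phi+(b_\varepsilon-b_\ell)\phi(\kappa-\phi)+\hat\alpha(\kappa-\phi)-\hat\beta\phi.\tag{11}$$

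This is an ODE in $C_b(\mathbb R^d)$. While $0\le\phi\le\kappa$, its right side has the form $(\kappa-\phi)X-\phi Y$ with $0\le X,Y\le C_\varepsilon$. So the solution exists on $[0,T]$ and stays in a compact subinterval of $(0,\kappa)$. It is constant outside a fixed compact set. It is also Lipschitz in $u$, by (9) and Gronwall's lemma.

Write $\phi^h=\phi(\cdot+h)$ and $M(t)=\sup_{h\ne0}\|\phi_t^h-\phi_t\|_1/|h|$, which is finite. We claim that
$$M(t)\le C_\ell\quad\text{for }t\le T,\text{ uniformly in }\varepsilon<\ell.\tag{12}$$

Indeed, $\phi^h$ solves (10) with translated coefficients. By (9), it therefore solves (10) itself up to a remainder of $L^1$ norm at most
$$C|h|\int_{|z|\le C}|z|^{-d-\gamma'}\,|z|M(t)\,dz+C_\ell|h|\le|h|\,(CM(t)+C_\ell).$$
Put $w=\phi^h-\phi$. By (2),
$$(\mathbb L_\varepsilon\phi^h-\mathbb L_\varepsilon\phi)(u)=\int\big(q(v,u)w(v)-q(u,v)w(u)\big)dv$$
with $q\ge0$ bounded and compactly supported. The integral of this function against $\operatorname{sgn}w$ is nonpositive. Hence (11) gives
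$$\frac d{dt}\|w\|_1\le C\|w\|_1+|h|(CM(t)+C_\ell).$$
Integrate, divide by $|h|$, take the supremum over $h$, and apply Gronwall's lemma. This proves (12).

Now consider the *localized system*, with kernel $\chi(u)\chi(v)p(u,v)$ and reservoir rates $\hat\alpha,\hat\beta$, started from $\nu^N_{\phi_0}$. Let $\hat\mu_t^N$ be its law. Outside a set $V$ of $O(N^d)$ slots, both this system and $\phi^N$ are frozen.

Apply Lemma 5 with $m_i(t)=\phi^N_t(x_i)/\kappa$, taking $r^L$ to be the rates of jumps of length at least $\varepsilon$. After division by $N^d$, the four terms of (8) are bounded uniformly in $N$ and $t\le T$, and behave as follows.

1. The first tends to $\|(b_\varepsilon-b_\ell)\phi(\kappa-\phi)\|_1\le C\ell^{1-\gamma'}$. This follows from (11) and bounded convergence, since the truncated kernel is bounded and a.e. continuous.
2. The second is $O(N^{-d/2})$ for fixed $\varepsilon$ and $\ell$.
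3. The third is at most $CN^{-d}\sum_{0<|z|<\varepsilon}|z|^{1-d-\gamma'}\le C\varepsilon^{1-\gamma'}$, by (9).
4. The fourth is at most $CN^{-d}\sum_{0<|z|<\varepsilon}|z|^{-d-\gamma}\|\phi^z-\phi\|_1\le C_\ell\varepsilon^{1-\gamma}$, by (12).

Since $\psi\le1$, we conclude that
$$\limsup_N\ \sup_{t\le T}\mathcal W(\hat\mu^N_t,\nu^N_{\phi_t})\le C\ell^{1-\gamma'}+C_\ell\varepsilon^{1-\gamma}.\tag{13}$$

### 5.4 The limit, and part (a)

First let $\mu_0^N=\nu^N_{\rho_\circ}$. Given $n$, put $T=n$. Compare the true and localized systems by Lemma 4(i), with $\vartheta=\theta_j$ and $\chi=1$ on $\operatorname{supp}\theta_j$. For the optimal initial coupling,
$$D(0)+\mathrm{err}_N\to\|\rho_\circ-\phi_0\|_\psi+e_j+\|1-\theta_j\|_\psi+\|\alpha-\hat\alpha\|_1+\|\beta-\hat\beta\|_1.$$
The constant in Lemma 4 does not depend on these choices.

Choose $j\ge n$, $\phi_0$, $\hat\alpha$ and $\hat\beta$ to make this limit small. Then choose $\ell\le1/n$, and finally $\varepsilon<\ell$, to make (13) small. We obtain a solution $\phi^n$ of (11) such that
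$$\limsup_N\ \sup_{t\le n}\mathcal W(\mu^N_t,\nu^N_{\phi^n_t})\le1/n.\tag{14}$$
We also arrange that $\|\alpha-\hat\alpha\|_1$, $\|\beta-\hat\beta\|_1$ and $\|b_\varepsilon-b_\ell\|_1$ are at most $1/n$.

By (7), (14) and the triangle inequality,
$$\|\phi_t^n-\phi_t^{n'}\|_\psi\le1/n+1/n'\quad\text{for }t\le\min(n,n').$$
So $\phi^n$ converges, locally uniformly in time, to some $\rho\in C([0,\infty);L^1(\psi))$, and $\mathcal W(\mu_t^N,\nu^N_{\rho_t})\to0$. The kernels $p_n\le p$ in (11) converge to $p$ almost everywhere. Dominated convergence in the weak form of (11) shows that $\rho$ is a weak solution.

Lemma 4(ii) extends the convergence in $\mathcal W$ to all initial laws in (a).

### 5.5 The energy estimate

Put $\Phi(a)=\kappa a^2/2-a^3/3$. For $a,a'\in[0,\kappa]$,
$$\begin{aligned}(a'-a)\,a(\kappa-a')&=\Phi(a')-\Phi(a)-\tfrac\kappa2(a'-a)^2+\tfrac13(a'-a)^3\\&\le\Phi(a')-\Phi(a)-\tfrac\kappa6(a'-a)^2.\end{aligned}$$
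Fix $0\le\zeta\in C_c^\infty(U)$ and test (11) with $\zeta\phi^n$. Exchanging $\zeta(u)$ and $\zeta(v)$ in any term costs at most $C\iint J|\zeta(u)-\zeta(v)|<\infty$. Hence
$$\frac d{dt}\frac12\int\zeta(\phi^n)^2+\frac\kappa6\iint\zeta(u)p_n(u,v)(\phi^n(v)-\phi^n(u))^2\le C_\zeta-\int\zeta\,\Phi(\phi^n)\,b_\varepsilon.$$
For large $n$, we have $\chi=1$ on a fixed neighbourhood of $\operatorname{supp}\zeta$. So $b_\varepsilon$ is bounded on $\operatorname{supp}\zeta$ uniformly in $n$: use (R) for small $z$ and (K) for the rest. Integrating in time and applying Fatou's lemma gives (1).

### 5.6 Part (b)

Couple the given process with the one started from $\nu^N_{\rho_\circ}$. It suffices to show that $D(t)\to0$ for each $t>0$.

Suppose this fails for some $t$. By Lemma 4(ii), there are $\delta>0$ and a subsequence along which $D(s)\ge4\delta$ for all $s\le t$. Choose a finite union $K\subset U$ of closed dyadic cubes with $\kappa\int_{I\setminus K}\psi<\delta$. For small dyadic $\ell$, partition $K$ into cubes $Q$ of side $\ell$, and put
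$$X_Q^\pm=N^{-d}\sum_{x_i\in Q}\Delta_i^\pm(s),\qquad Y_Q=\min(X_Q^+,X_Q^-).$$

The difference $X_Q^+-X_Q^-$ is the difference of the two masses in $Q$. At time $0$ it tends to zero in $L^1$, because both initial laws are associated with $\rho_\circ$. The mass crossing $\partial Q$ per unit time has expectation at most
$$CN^{-2d}\sum_{x\in Q,\,y\notin Q}J(x,y)\le C\ell^{d-\gamma}.$$
The reservoirs exchange $O(1)$ mass per unit time in total. Therefore
$$\sum_Q\mathbb E|X_Q^+-X_Q^-|\le C_Ks\ell^{-\gamma}+o(1).$$

For small $s>0$, take the smallest dyadic $\ell$ with $C_Ks\ell^{-\gamma}\le\delta$. Then $\ell^{-\gamma}\ge c/s$, and $\ell\to0$ as $s\to0$. Since $X_Q^++X_Q^-=2Y_Q+|X_Q^+-X_Q^-|$ and $D(s)\ge4\delta$, we get $\liminf_N\mathbb E\sum_QY_Q\ge\delta$.

By (E) and Cauchy–Schwarz,
$$A_N(s)\ge c\,\ell^{-d-\gamma}\sum_Q\mathbb EY_Q^2-o(1)\ge c'\ell^{-\gamma}\Big(\mathbb E\sum_QY_Q\Big)^2-o(1).$$
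Here $o(1)$ accounts for pairs of slots at the same site. So along the subsequence, $\liminf_NA_N(s)\ge c''/s$ for all small $s$. By Fatou's lemma, this contradicts $\int_0^1A_N\le C$.

### 5.7 Proof of (HL)

In both cases, convergence in $\mathcal W$ gives $\langle\pi_t^N,g\rangle\to\langle\rho_t,g\rangle$ in probability for each fixed $t$. For smooth $g$, Dynkin's formula and (K) write $\langle\pi_t^N,g\rangle$ as a uniformly Lipschitz function of $t$ plus a martingale of variance $O(N^{-d})$. A finite time grid and Doob's inequality give (HL). Uniform approximation extends it to continuous $g$. ∎

## 6. Proof of Theorem 3

We construct a kernel together with a stationary weak solution of infinite energy. Notation introduced here is local to this section.

### 6.1 Logarithmic variables

Put $\sigma=1-\gamma$. Let $\mathsf s$ be even and $\mathsf a$ odd, both supported in $[-1,1]$, with $|\mathsf a|\le\mathsf s$. Define
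$$p(u,v)=(uv)^{-(1+\gamma)/2}\,(\mathsf s+\mathsf a)\big(\log(v/u)\big)\quad\text{for distinct }u,v>0,\tag{15}$$
and $p=0$ otherwise. For a $2\pi$-periodic function $w$ with $|w|\le1$, put $\rho(u)=\frac\kappa2(1+w(\log u))$ for $u>0$, and $\rho(u)=\kappa/2$ for $u\le0$.

If $\mathsf s$ is bounded, the substitution $u=e^y$, $v=e^{y+z}$ gives
$$\langle\mathbb L\rho,g\rangle=\frac{\kappa^2}2\int g(e^y)e^{\sigma y}E(y)\,dy,\qquad E=Sw-A1+w\,Aw,$$
where
$$Sw(y)=\int e^{\sigma z/2}\mathsf s(z)(w(y+z)-w(y))\,dz,\qquad Aw(y)=\int e^{\sigma z/2}\mathsf a(z)w(y+z)\,dz.$$

Let $\|f\|=\sum_n|\hat f(n)|$ be the Wiener norm, which is submultiplicative and dominates the supremum norm. The operator $D=\partial_y+\sigma$ has symbol $\sigma+in$, so it is invertible on periodic functions. Since $e^{\sigma y}E=(e^{\sigma y}D^{-1}E)'$, integration by parts gives
$$|\langle\mathbb L\rho,g\rangle|\le C_g\|D^{-1}E\|\qquad\text{for }g\in C_c^\infty(\mathbb R).\tag{16}$$

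### 6.2 The kernel

Set
$$\lambda_k=2^{k^3},\quad\delta_k=2^{-k},\quad\mu_k=\lambda_{k-1}\delta_k^{-2},\quad c_k=2^{3k^2},\quad f_k=c_k/\mu_k.$$
We use only indices $k>k_0$, where $k_0$ is large. All constants below are independent of $k$ and $k_0$. For large $k_0$,
$$8\lambda_{k-1}\le\mu_k\le\lambda_k/20,\qquad\mu_k^{-4}\le\lambda_k^{-1},\qquad\sum_{k>k_0}f_k\le1.$$
Also $\mu_k/\lambda_k\to0$, and $c_k\lambda_k\le C_\varepsilon\mu_k^{1+\varepsilon}$ for every $\varepsilon>0$.

Fix a real even Schwartz function $\varphi$ whose transform $\hat\varphi(\xi)=\int\varphi(z)e^{i\xi z}dz$ is nonnegative, equals $1$ on $[-2,2]$, and vanishes outside $[-3,3]$. In particular $\varphi(0)>0$. Fix an even $\chi\in C_c^\infty(-1,1)$ with $\chi(0)=1$. Put
$$h_k(z)=\chi(z)\mu_k\varphi(\mu_kz),\qquad\mathsf a_k(z)=-2f_kh_k'(z)(\cos\lambda_kz-\cos3\lambda_kz),\qquad\mathsf s_k=4f_k|h_k'|.$$
Then $\mathsf a_k$ is odd, $\mathsf s_k$ is even, $|\mathsf a_k|\le\mathsf s_k$, and
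$$\mathsf s_k+\mu_k^{-1}|\mathsf s_k'|+\lambda_k^{-1}|\mathsf a_k'|\le Cc_k\mu_k(1+\mu_k|z|)^{-4}.\tag{17}$$

Let $\mathsf s=\sum_{k>k_0}\mathsf s_k$ and $\mathsf a=\sum_{k>k_0}\mathsf a_k$. Summing (17) over the lacunary sequence $\mu_k$ gives, for every $\varepsilon>0$,
$$\mathsf s(z)\le C_\varepsilon|z|^{-1-\varepsilon},\qquad|\mathsf s'(z)|+|\mathsf a'(z)|\le C_\varepsilon|z|^{-2-\varepsilon}.$$
The kernel (15) is homogeneous and vanishes unless $e^{-1}\le v/u\le e$. Hence it is a GKX kernel with the stated gradient bound.

Let $S_k,A_k$ be the operators for $\mathsf s_k,\mathsf a_k$, and let $S_{\le k},A_{\le k}$ be their partial sums. By (17), the partial sums have norm at most $Cc_k$ on the Wiener algebra.

**The symbol of $S_k$.** Since $\mathsf s_k$ is even, the symbol is
$$2\int\mathsf s_k(z)\sinh\tfrac{(\sigma+in)z}2\,\sinh\tfrac{inz}2\,dz.$$
By (17), its modulus is at most $C|\sigma+in|\,|n|\,c_k\mu_k^{-2}$. So for trigonometric polynomials $w$ of degree at most $4\lambda_{k-1}$,
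$$\|D^{-1}S_kw\|\le Cf_k\delta_k^2\|w\|.\tag{18}$$

**The symbol of $A_k$.** It equals $f_k\sum_\pm[M_k(n\pm\lambda_k)-M_k(n\pm3\lambda_k)]$, where
$$M_k(\xi)=(\sigma/2+i\xi)\int h_k(z)e^{(\sigma/2+i\xi)z}dz.$$
The integral is the convolution of $\hat\varphi(\cdot/\mu_k)$ with a fixed Schwartz function of integral $1$. Hence
$$M_k(\xi)=\sigma/2+i\xi+O(\mu_k^{-4})\ \text{ for }|\xi|\le\mu_k,\qquad M_k(\xi)=O(|\xi|^{-4})\ \text{ for }|\xi|\ge4\mu_k.$$

Put $T=\partial_y+\sigma/2$, and let $B$ be a trigonometric polynomial of degree at most $\mu_k$. Up to errors of norm $O(\mu_k^{-4}\|B\|)$, we obtain
$$\begin{gathered}A_k(B\cos\lambda_ky)=f_k(TB)\cos\lambda_ky,\qquad A_k(B\cos3\lambda_ky)=-f_k(TB)\cos3\lambda_ky,\\ A_kB=0,\qquad A_{\le k-1}(B\cos\lambda_ky)=A_{\le k-1}(B\cos3\lambda_ky)=0.\end{gathered}\tag{19}$$

### 6.3 The iteration

We construct real trigonometric polynomials $w_k$, of degree at most $4\lambda_k$ and with $\|w_k\|\le1$, such that $E_k=S_{\le k}w_k-A_{\le k}1+w_kA_{\le k}w_k$ satisfies
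$$\|D^{-1}E_k\|\le f_{k+1}\delta_{k+1}^2.\tag{20}$$

Start with $w_{k_0}=0$, so that $E_{k_0}=0$. Given $w_{k-1}$, set
$$R=D^{-1}(E_{k-1}+S_kw_{k-1}),\qquad B_\pm=\delta_k\mp\frac R{f_k\delta_k},$$
$$v_k=B_+\cos\lambda_ky+B_-\cos3\lambda_ky,\qquad w_k=w_{k-1}+v_k.$$
The polynomial $R$ has degree at most $8\lambda_{k-1}\le\mu_k$. By (18) and (20), $\|R\|\le Cf_k\delta_k^2$. Thus $\|B_\pm\|\le C\delta_k$, and $\|w_k\|\le C\sum_{j>k_0}\delta_j\le1$ for large $k_0$.

Expanding $E_k$ gives
$$\begin{aligned}E_k={}&\big[DR+v_kA_kv_k\big]\\&+\big[S_{\le k}v_k+w_{k-1}A_{\le k}v_k+v_kA_{\le k}w_{k-1}\big]\\&+\big[v_kA_{\le k-1}v_k+w_{k-1}A_kw_{k-1}-A_k1\big].\end{aligned}$$
Call a term *fast* if its spectrum lies in $\{|n|\ge\lambda_k/2\}$ and its norm is at most $Cc_k$. The second bracket is fast. The third is $O(\mu_k^{-4})$, by (19).

For the first bracket, use (19) and the identity $B\,TB=\frac12D(B^2)$. Up to fast terms and an error $O(\mu_k^{-4})$,
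$$v_kA_kv_k=\frac{f_k}2(B_+TB_+-B_-TB_-)=\frac{f_k}4D(B_+^2-B_-^2)=-DR.$$
So $E_k$ is a fast term plus $O(\mu_k^{-4})$, and therefore $\|D^{-1}E_k\|\le Cc_k/\lambda_k$. On the other hand,
$$f_{k+1}\delta_{k+1}^2=2^{2k-1}c_k/\lambda_k.$$
Hence (20) holds if $k_0$ is large.

The $w_k$ converge uniformly to a continuous function $w$ with $|w|\le1$. Let $\rho_*$ be the corresponding density. Apply (16) to $w_k$ and the $k$-th partial kernel, and let $k\to\infty$. By (20), (K) and dominated convergence, $\langle\mathbb L\rho_*,g\rangle=0$ for all $g\in C_c^\infty(\mathbb R)$. So $\rho_*$ is a stationary weak solution.

### 6.4 Infinite energy

The $v_k$ have disjoint spectra, and $B_++B_-=2\delta_k$. Therefore $\hat w(\lambda_k)+\hat w(3\lambda_k)=\delta_k$. So $|\hat w(n_k)|\ge\delta_k/2$ for some $n_k\in\{\lambda_k,3\lambda_k\}$.

Moreover, $\int\mathsf s_k\ge8f_kh_k(0)=8\varphi(0)c_k$, while (17) gives
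$$\Big|\int\mathsf s_k(z)\cos(n_kz)\,dz\Big|\le\frac{\|\mathsf s_k'\|_1}{\lambda_k}\le\frac{Cc_k\mu_k}{\lambda_k}=o(c_k).$$
By Parseval's identity, for all large $k$,
$$\int_0^{2\pi}\!\!\int\mathsf s(z)(w(y+z)-w(y))^2\,dz\,dy\ \ge\ 4\pi|\hat w(n_k)|^2\int\mathsf s_k(z)(1-\cos n_kz)\,dz\ \ge\ c\,c_k\delta_k^2.$$
The right side tends to infinity. Hence $\rho_*$ violates (1) with $K=[e^{-1},e^{2\pi+1}]$.

The kernel satisfies (R), by item 3 in Section 2. So Theorem 2 provides a weak solution with datum $\rho_*$ that satisfies (1). It is therefore different from the stationary one. ∎
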